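# A short proof of the Cheng–Luo theorem on order reversing maps of convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Luo proved that the proper lower semicontinuous convex functions on a Banach space $X$ admit a fully order reversing self-map if and only if $X$ is reflexive and isomorphic to $X^*$, and that every such map is the Fenchel transform up to affine terms. We prove both statements in about a page. Cauchy's equation for a monotone real function replaces the fundamental theorem of affine geometry. Linearity, continuity and reflexivity are then read off from a single identity.

## 1. The theorem and its history

All spaces are real. Let $\Gamma(X)$ be the set of proper lower semicontinuous convex functions $f:X\to(-\infty,+\infty]$, ordered pointwise. The Fenchel conjugate of $f$ is
$$f^*(p)=\sup_{x\in X}\big(\langle p,x\rangle-f(x)\big),\qquad p\in X^*.$$
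A map $T$ is *fully order reversing* if it is a bijection and $f\le g\iff Tf\ge Tg$. *Fully order preserving* maps are defined analogously.

**Theorem 1.** *Let $X\neq\{0\}$ and $Y$ be Banach spaces.*

**(a)** *A fully order reversing map $T:\Gamma(X)\to\Gamma(Y)$ exists if and only if $X$ is reflexive and $Y$ is isomorphic to $X^*$.*

**(b)** *Every such map has the form*
$$(Tf)(y)=\alpha f^*(Uy+p_0)+\langle\varphi,y\rangle+r\qquad(f\in\Gamma(X),\ y\in Y),\tag{1}$$
*where $U:Y\to X^*$ is an isomorphism of Banach spaces, $p_0\in X^*$, $\varphi\in Y^*$, $\alpha>0$ and $r\in\mathbb R$.*

The case $Y=X$ is the main result of Cheng and Luo [4, Theorems 1.3 and 1.4]. The zero space must be excluded from (b), because $\Gamma(\{0\})=\mathbb R$ admits the map $t\mapsto-t^3$. Statement (a) is trivial for $X=Y=\{0\}$. We do not treat the separate results of [4] on sublinear functions, Minkowski functionals and seminorms.

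### Previous proofs

Artstein-Avidan and Milman [2] proved (b) for $\mathbb R^n$. Iusem, Reem and Svaiter [6] described, for every Banach space, the fully order preserving maps of $\Gamma(X)$ and the fully order reversing maps from $\Gamma(X)$ onto the proper weak\* lower semicontinuous convex functions on $X^*$. They left open the case of order reversing self-maps, which [4] settled.

Aubin-Frankowski and Gaubert [3] later extended the representation theorem to Hausdorff locally convex spaces, within a general theory of irreducible elements of sup-stable function spaces. They also report a 2023 theorem of Leung for convex subsets of such spaces. These are the most general results I know, and Theorem 1 can be deduced from them. My account of these two extensions follows the introduction of [3].

The proofs in [2, 4, 6] show that an induced map preserves segments, and then invoke the fundamental theorem of affine geometry. According to [3], that theorem underlies Leung's work as well. In infinite dimensions, [4] and [6] also need a separate argument for continuity.

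### What is new

The contribution is the proof, specifically Steps 2 and 3 below. It compares with [4] as follows.

| Task | Cheng–Luo [4] | Here |
|---|---|---|
| Affine structure | Minimum upper bounds, preservation of segments, fundamental theorem of affine geometry | An increasing additive function on $\mathbb R$ is linear |
| Continuity | Continuity of order isomorphisms along bounded nets, Grothendieck's completeness theorem | One inclusion in (5), and the closed graph theorem |
| Reflexivity | Alaoglu's theorem, weak compactness criterion | The other inclusion in (5) |
| Formula (1) | Order preserving case first, then conjugation | Obtained directly |

The preliminary ideas are known. Recognizing point functions and affine functions by comparability, as in the Lemma below, comes from [2], [1, §4] and [6, Propositions 2 and 3]. Pointwise formulas like that of Step 1 are standard for order isomorphisms of function spaces [7], and [3] uses point functions to describe such isomorphisms. Both preliminaries are proved here in full.

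### Tools

Apart from the fact that $X^*$ separates the points of $X$, we use two textbook results.

- **The Fenchel–Moreau theorem** [5, Chapter I, §§3–4]. On a Hausdorff locally convex space, every $f\in\Gamma(X)$ is the supremum of its continuous affine minorants. Equivalently, $f(x)=\sup_{p\in X^*}(\langle p,x\rangle-f^*(p))$.
- **The closed graph theorem.** A linear map between Banach spaces with closed graph is bounded.

## 2. Proof of Theorem 1

Let $\delta_x$ equal $0$ at $x$ and $+\infty$ elsewhere. Write
$$P(X)=\{\delta_x+t: x\in X,\ t\in\mathbb R\},\qquad A(X)=\{p+t: p\in X^*,\ t\in\mathbb R\}$$
for the *point functions* and the continuous *affine functions*. Within either family, two functions are comparable exactly when one is the other plus a constant.

**Lemma.** *A function $f\in\Gamma(X)$ lies in $P(X)$ if and only if its majorants in $\Gamma(X)$ form a chain. It lies in $A(X)$ if and only if its minorants in $\Gamma(X)$ form a chain.*

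*Proof.* The majorants of $\delta_x+t$ are the functions $\delta_x+s$ with $s\ge t$, which form a chain. If $f$ is finite at two points $x\ne x'$, then $\delta_x+f(x)$ and $\delta_{x'}+f(x')$ are incomparable majorants.

If the minorants of $f$ form a chain, then its minorants in $A(X)$ differ by constants, so their supremum $f$ lies in $A(X)$. Conversely, let $f\in A(X)$ and let $g\le f$ belong to $\Gamma(X)$. Every affine minorant of $g$ is $f$ minus a constant, and hence so is their supremum $g$. Thus the minorants of $f$ form a chain. ∎

Now let $T:\Gamma(X)\to\Gamma(Y)$ be fully order reversing. By the Lemma, $T$ maps $A(X)$ onto $P(Y)$ and $P(X)$ onto $A(Y)$.

**Step 1: a pointwise formula.** The comparability classes in $A(X)$ are the sets $p+\mathbb R$, and those in $P(Y)$ are the sets $\delta_y+\mathbb R$. The map $T$ carries classes onto classes and reverses their order. Hence there are a bijection $u:Y\to X^*$ and increasing bijections $h_y:\mathbb R\to\mathbb R$ such that
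$$T\big(u(y)-s\big)=\delta_y+h_y(s)\qquad(y\in Y,\ s\in\mathbb R).$$
For all $f\in\Gamma(X)$, $y\in Y$ and $s\in\mathbb R$,
$$f^*(u(y))\le s\iff u(y)-s\le f\iff Tf\le\delta_y+h_y(s)\iff (Tf)(y)\le h_y(s).$$
With the convention $h_y(+\infty)=+\infty$, this says that
$$(Tf)(y)=h_y\big(f^*(u(y))\big).\tag{2}$$

**Step 2: Cauchy's equation.** Let $x\in X$ and $t\in\mathbb R$. The functions $T(\delta_x-t)$ and $T\delta_x$ are affine and comparable, so they differ by a constant. Since $(\delta_x-t)^*=\langle\cdot,x\rangle+t$, formula (2) shows that
$$h_y\big(\langle u(y),x\rangle+t\big)-h_y\big(\langle u(y),x\rangle\big)\quad\text{does not depend on }y.\tag{3}$$

First take $x=0$. Then $h(t):=h_y(t)-h_y(0)$ does not depend on $y$. The function $h$ is strictly increasing, and $h(0)=0$.

Next fix any $x\ne0$. Since $u$ is onto $X^*$, the number $s=\langle u(y),x\rangle$ takes every real value as $y$ varies. So (3) says that $h(s+t)-h(s)$ does not depend on $s$. Comparing with $s=0$ gives
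$$h(s+t)=h(s)+h(t)\qquad(s,t\in\mathbb R).$$
Put $\alpha=h(1)>0$. Then $h(t)=\alpha t$ for rational $t$ by additivity, and for all $t$ by monotonicity.

Let $b=T\delta_0\in A(Y)$. By (2), $b(y)=h_y(0)$. Thus $h_y(t)=\alpha t+b(y)$, and
$$(Tf)(y)=\alpha f^*(u(y))+b(y).\tag{4}$$

**Step 3: linearity, continuity and reflexivity.** Put $p_0=u(0)$ and $U=u-p_0$, so that $U:Y\to X^*$ is a bijection with $U(0)=0$. By (4),
$$\alpha^{-1}\big(T(\delta_x-t)-b\big)=\langle U(\cdot),x\rangle+\langle p_0,x\rangle+t.$$
As $x$ and $t$ vary, the left side runs through exactly $A(Y)$, because $T$ maps $P(X)$ onto $A(Y)$. Keeping only the functions that vanish at $0$, we obtain
$$\big\{\langle U(\cdot),x\rangle : x\in X\big\}=Y^*.\tag{5}$$

The inclusion $\subseteq$ says that each function $\langle U(\cdot),x\rangle$ is linear and continuous. Therefore $U$ is linear, and its graph
$$\bigcap_{x\in X}\{(y,p)\in Y\times X^*:\langle Uy,x\rangle=\langle p,x\rangle\}$$
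is closed. By the closed graph theorem, $U$ and $U^{-1}$ are bounded. Writing $b=\varphi+r$ in (4) proves (b).

Now let $\xi\in X^{**}$. Then $\xi\circ U\in Y^*$, so the inclusion $\supseteq$ in (5) gives $x\in X$ with $\xi(Uy)=\langle Uy,x\rangle$ for all $y\in Y$. Since $U$ is onto, $\xi$ is evaluation at $x$. Hence $X$ is reflexive, which proves necessity in (a).

**Sufficiency in (a).** Let $X$ be reflexive and let $U:Y\to X^*$ be an isomorphism. The conjugations $\Gamma(X)\to\Gamma(X^*)$ and $\Gamma(X^*)\to\Gamma(X^{**})=\Gamma(X)$ reverse order, and they are mutually inverse by the Fenchel–Moreau theorem. So $f\mapsto f^*\circ U$ is a fully order reversing map of $\Gamma(X)$ onto $\Gamma(Y)$. ∎

## 3. Further consequences of the same proof

This section is not needed for Theorem 1. The proof never applied $T$ to a maximum of two functions, and it used no norm up to and including (5). It therefore gives a more general statement.

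**Theorem 2.** *Let $X\ne\{0\}$ and $Y$ be Hausdorff locally convex spaces. Let $\mathcal C$ and $\mathcal D$ be any sets with*
$$A(X)\cup P(X)\subseteq\mathcal C\subseteq\Gamma(X),\qquad A(Y)\cup P(Y)\subseteq\mathcal D\subseteq\Gamma(Y).$$
*Then every fully order reversing map $T:\mathcal C\to\mathcal D$ is given on $\mathcal C$ by (1), where $U$ is a linear homeomorphism from $(Y,\mathrm{weak})$ onto $(X^*,\mathrm{weak}^*)$.*

*Proof.* The Lemma remains true with majorants and minorants taken in $\mathcal C$, or in $\mathcal D$. Indeed, subsets of chains are chains, and the converse implications used only majorants in $P(X)$ and minorants in $A(X)$. Steps 1 and 2 and the derivation of (5) then apply unchanged. By (5), the bijection $U$ is linear, and the functionals defining the weak\* topology of $X^*$ pull back under $U$ to exactly those defining the weak topology of $Y$. ∎

No cone or lattice structure is required of $\mathcal C$ and $\mathcal D$. For example, Theorem 2 applies to the functions on $\mathbb R^n$ that are convex polynomials of degree at most two on an affine subspace and $+\infty$ off it. This class is not closed under maxima.

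The order preserving theorem of [2, 6], and its locally convex version [3], also follow.

**Corollary 3.** *Let $X\neq\{0\}$ and $Y$ be Hausdorff locally convex spaces. Every fully order preserving map $S:\Gamma(X)\to\Gamma(Y)$ has the form*
$$(Sf)(y)=\alpha f(Uy+x_0)+\langle\varphi,y\rangle+r,$$
*where $\alpha>0$, $x_0\in X$, $\varphi\in Y^*$, $r\in\mathbb R$, and $U:Y\to X$ is a linear homeomorphism for the weak topologies. If $X$ and $Y$ are Banach spaces, then $U$ is an isomorphism of Banach spaces.*

*Proof.* Let $Z=(X^*,\mathrm{weak}^*)$, so that $Z^*=X$. By the Fenchel–Moreau theorem, $g\mapsto g^*$ is a fully order reversing map of $\Gamma(Z)$ onto $\Gamma(X)$. Apply Theorem 2 to $g\mapsto S(g^*)$ and write $f=g^*$. In the Banach case, the graph of $U$ is weakly closed and hence closed, so $U$ and $U^{-1}$ are bounded. ∎

## References

[1] S. Artstein-Avidan, D. I. Florentin and V. D. Milman, *Order isomorphisms on convex functions in windows*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012. arXiv:1510.03632.

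[2] S. Artstein-Avidan and V. Milman, *The concept of duality in convex analysis, and the characterization of the Legendre transform*, Ann. of Math. 169 (2009), 661–674.

[3] P.-C. Aubin-Frankowski and S. Gaubert, *Order isomorphisms of sup-stable function spaces: continuous, Lipschitz, c-convex, and beyond*, arXiv:2404.06857.

[4] L. Cheng and S. Luo, *On order preserving and order reversing mappings defined on cones of convex functions*, arXiv:1708.06548.

[5] I. Ekeland and R. Temam, *Convex Analysis and Variational Problems*, North-Holland, 1976.

[6] A. N. Iusem, D. Reem and B. F. Svaiter, *Order preserving and order reversing operators on the class of convex functions in Banach spaces*, J. Funct. Anal. 268 (2015), 73–92. arXiv:1212.1120.

[7] D. H. Leung and W.-K. Tang, *Nonlinear order isomorphisms on function spaces*, arXiv:1408.4930.
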